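\documentclass[11pt,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\I}{\mathbf 1}
\newcommand{\D}{\mathscr D}
\newcommand{\LL}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Long range balanced random walks]{A short proof of the quenched
invariance principle for long range balanced random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

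\begin{abstract}
Chen, Chen, Kumagai and Wang proved a quenched invariance principle for
random walks on $\Z^d$ in independent balanced random environments, with
mean jump rates of order $|x-y|^{-d-\alpha}$, $\alpha\in(0,2]$. We give a
short proof of their theorem. At every scale and every site, the random part
of the scaled generator is a small deterministic factor times a sum of
independent variables with uniformly square summable coefficients. A single
Borel--Cantelli argument then gives uniform convergence of the generators on
the whole lattice, without any a priori bound on the environment. The proof
removes the restriction $d>4-2\alpha$ and weakens the moment condition when
$\alpha=2$.
\end{abstract}

\maketitle

\section{Introduction and main result}

Fix $d\ge1$ and $\alpha\in(0,2]$, and put $\Z^d_0:=\Z^d\setminus\{0\}$,
$\R^d_0:=\R^d\setminus\{0\}$ and $\N:=\{1,2,\dots\}$. A balanced random
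environment is a family of random variables $\kappa(x,z)$, defined on a
probability space $(\Omega,\mathscr F,\Pp)$ with expectation $\Ee$, such that
\begin{equation}\label{e:bal}
\kappa(x,z)=\kappa(x,-z)\ge0,\qquad x\in\Z^d,\ z\in\Z^d_0 .
\end{equation}
Given $\w\in\Omega$, let $X^\w$ be the continuous time Markov chain on $\Z^d$
that starts at $0$ and has generator
\[
\LL^\w f(x):=\sum_{z\in\Z^d_0}\big(f(x+z)-f(x)\big)
\frac{\kappa(x,z)(\w)}{|z|^{d+\alpha}} .
\]
We write $J(x,z):=\Ee[\kappa(x,z)]$. Under the assumptions below $J$ is
bounded, so almost surely the total jump rate at every site is finite. That
$X^\w$ does not explode will be part of the conclusion.

For nearest neighbor walks in balanced environments, the quenched invariance
principle is due to Lawler \cite{Law} in the uniformly elliptic case; the
analogue for diffusions is in \cite{PV}. Ellipticity was relaxed by Guo and
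Zeitouni \cite{GZ} and by Berger and Deuschel \cite{BD}. The long range model
above was introduced by X.~Chen, Z.-Q.~Chen, Kumagai and Wang \cite{CCKW}.
They showed that the scaling limit is a stable-like process for $\alpha<2$ and
a Brownian motion for $\alpha=2$. The long range random conductance model,
which is reversible but in general not balanced, is treated in \cite{CKW} for
$\alpha<2$, and by Bou-Rabee and Dario \cite{BRD} and Chen, Gu and Wang
\cite{CGW} for $\alpha=2$.

Our purpose is to give a short and self-contained proof of the main result of
\cite{CCKW}. We work with the following hypotheses, which are implied by the
ones made there.

\medskip
\noindent{\bf Assumption (A0)} {\it For each fixed $x\in\Z^d$, the variables
$\kappa(x,z)$, $z\in\Z^d_{+,*}$, are independent. Here $\Z^d_{+,*}$ is the set
of points of $\Z^d_0$ whose first non-zero coordinate is positive.}
\medskip

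Let $Y$ be the coordinate process on the Skorohod space
$\D([0,\infty);\R^d)$. By a solution of the martingale problem for an operator
$\bar\LL$ we mean a probability measure on this space under which $Y_0=0$ and
\[
M^f_t:=f(Y_t)-\int_0^t\bar\LL f(Y_s)\,ds
\]
is a martingale for every $f\in C_c^2(\R^d)$.

\medskip
\noindent{\bf Assumption (A1)} {\it $\alpha\in(0,2)$, and the following hold.
\begin{itemize}
\item[(i)] $\sup_{x,z}\Ee[\kappa(x,z)^p]<\infty$ for some
$p>\max\big\{\frac{2(d+1)}{d},\frac{d+1}{2-\alpha}\big\}$.
\item[(ii)] For some bounded continuous $K:\R^d\times\R^d_0\to[0,\infty)$ and
every $R>1$,
\begin{equation}\label{e:K}
\lim_{n\to\infty}\ \sup_{|x|\le nR,\ n/R<|z|<nR}
\big|J(x,z)-K(x/n,z/n)\big|=0 .
\end{equation}
Moreover, there is at most one solution of the martingale problem for
\begin{equation}\label{e:L1}
\bar\LL f(x):={\rm p.v.}\int_{\R^d_0}\big(f(x+u)-f(x)\big)
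\frac{K(x,u)}{|u|^{d+\alpha}}\,du .
\end{equation}
\end{itemize}}

\begin{remark}
Throughout we use the symmetric second difference
\[
\delta f(x,u):=\tfrac12\big(f(x+u)+f(x-u)\big)-f(x).
\]
Taylor's formula gives
\begin{equation}\label{e:taylor}
|\delta f(x,u)|\le\big(2\|f\|_\infty\big)\wedge
\big(\|\nabla^2f\|_\infty|u|^2\big).
\end{equation}
By \eqref{e:bal}, \eqref{e:K} and continuity, $K(x,u)$ is even in $u$. Hence
\eqref{e:L1} can be written as the absolutely convergent integral
\begin{equation}\label{e:L1sym}
\bar\LL f(x)=\int_{\R^d_0}\delta f(x,u)\frac{K(x,u)}{|u|^{d+\alpha}}\,du .
\end{equation}
\end{remark}

\noindent{\bf Assumption (A2)} {\it $\alpha=2$, and the following hold.
\begin{itemize}
\item[(i)] $\sup_{x,z}\Ee[e^{t\kappa(x,z)}]<\infty$ for every $t>0$.
\item[(ii)] For some matrix $A=(a_{ij})$, every $R>1$ and all $1\le i,j\le d$,
\begin{equation}\label{e:A}
\lim_{n\to\infty}\ \sup_{|x|\le nR}\bigg|\frac1{\log(1+n)}
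\sum_{0<|z|\le n}\frac{z_iz_jJ(x,z)}{|z|^{d+2}}-a_{ij}\bigg|=0 .
\end{equation}
\end{itemize}}

\noindent Under {\bf(A2)} the matrix $A$ is symmetric and non-negative
definite, being a limit of such matrices, and we set
$\bar\LL f:=\frac12\sum_{i,j}a_{ij}\partial_i\partial_jf$. The scaled walks
are
\[
X^{\w,n}_t:=n^{-1}X^\w_{\phi(n)t},\qquad\text{where}\quad
\phi(r):=\begin{cases}r^\alpha,&\alpha\in(0,2),\\
r^2/\log(1+r),&\alpha=2.\end{cases}
\]
In both cases $\phi$ is increasing on $(0,\infty)$.

\begin{theorem}\label{t:main}
Assume {\bf(A0)}, and either {\bf(A1)} or {\bf(A2)}. For $\Pp$-a.e.\ $\w$, the
walk $X^\w$ does not explode, and for every $T>0$ the law of $X^{\w,n}$
converges weakly on $\D([0,T];\R^d)$ to
\begin{itemize}
\item[(i)] the unique solution of the martingale problem for the operator
\eqref{e:L1}, under {\bf(A1)};
\item[(ii)] the law of Brownian motion started at $0$ with covariance matrix
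$A$, under {\bf(A2)}.
\end{itemize}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(i)] Theorem \ref{t:main} contains \cite[Theorem 1.2]{CCKW}. That
theorem also assumes independence between different sites $x$. For $\alpha<2$
it requires $d>4-2\alpha$, which excludes, for example, $d=2$ with
$\alpha\le1$. For $\alpha=2$ it requires
$\sup_{x,z}\Ee\exp(c\,\kappa(x,z)^\eta)<\infty$ for some $c>0$ and
$\eta\in(1,2)$, which implies {\bf(A2)}(i).

\item[(ii)] The proof in \cite{CCKW} rests on almost sure a priori bounds for
truncated second moments and tails of the jump rates at all mesoscopic scales
(Assumptions (B1) and (C1) there). They come from dyadic decompositions and
several Borel--Cantelli arguments. They are used to estimate exit times, to
discard short jumps, long jumps and distant sites from the generator, and to
make the exceptional set independent of the test function. The case $\alpha=2$
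has a separate proof, which uses a deviation inequality from \cite{BDR}.

We need none of these steps. They are replaced by the elementary inequality
\[
|\delta f(y/n,z/n)|\le C\Big(\frac{|z|}{n+|y|}\Big)^{\alpha+\gamma},
\qquad 0\le\gamma\le2-\alpha ,
\]
for $f\in C_c^2(\R^d)$, in which one power covers all scales $n$, sites $y$
and jumps $z$. Multiplied by $|z|^{-d-\alpha}$, it leaves the weight
$|z|^{\gamma-d}$, which is square summable if $\gamma<d/2$. For $\alpha<2$ the
fluctuation of the generator is thus of order $(n+|y|)^{-\gamma}$ in $L^p$,
and the $p$-th power of this is summable over $(n,y)$ if $\gamma p>d+1$. The
condition on $p$ in {\bf(A1)}(i) says exactly that these requirements on
$\gamma$ are compatible. The case $\alpha=2$ is the endpoint $\gamma=0$.

\item[(iii)] We keep from \cite{CCKW} the plan of comparing the generator with
its mean and identifying the limit by the martingale problem. The use of a
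moment inequality with the Borel--Cantelli lemma is also taken from there, and
goes back to \cite{CKW}. Section \ref{s:det} is a standard argument, written
out for completeness; compare \cite[Sections 3.9 and 4.8]{EK} and
\cite[Section 3]{GH}. Second differences are the usual way of writing
non-local operators with even kernels, as in \cite{CS}. The Taylor expansion
of the mean generator for $\alpha=2$ appears in \cite{CCKW,BRD,CGW}. Square
summability of coefficients is also used in \cite{BRD}, for an $L^2$ estimate
of a different random field.
\end{itemize}
\end{remark}

Section \ref{s:det} shows that, in a fixed environment, uniform convergence of
the generators on countably many test functions implies the invariance
principle. Section \ref{s:ran} proves that this convergence holds almost
surely. Besides textbook facts, we use Aldous' criterion and the
Marcinkiewicz--Zygmund inequality, each stated where it is needed. Section
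\ref{s:ext}, on which Theorem \ref{t:main} does not depend, lowers the moment
condition for $\alpha<2$ and treats non-balanced environments for $\alpha<1$.
The letter $C$ denotes finite constants that may change from line to line.

\section{Invariance principle in a fixed balanced environment}\label{s:det}

Here the environment is deterministic, with finite total jump rate at each
site, and we drop $\w$ from the notation. Probability and expectation for the
walk $X$, defined up to its explosion time $\zeta$, are written $\bP$ and
$\bE$. By \eqref{e:bal}, the generator of $X^n$ is
\begin{equation}\label{e:Ln}
\LL_nf(x)=\phi(n)\sum_{z\in\Z^d_0}\delta f(x,z/n)
\frac{\kappa(nx,z)}{|z|^{d+\alpha}},\qquad x\in n^{-1}\Z^d .
\end{equation}
We write $\|g\|_{(n)}:=\sup_{x\in n^{-1}\Z^d}|g(x)|$.

Fix a smooth $\chi:\R^d\to[0,1]$ with $\chi(x)=1$ for $|x|\le1$ and
$\chi(x)=0$ for $|x|\ge2$, and let $\chi_R:=\chi(\cdot/R)$. Both operators
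$\bar\LL$ of Section 1 satisfy, for $f\in C_c^2(\R^d)$ and $R\ge1$,
\begin{equation}\label{e:Lbar}
\bar\LL f\in C_b(\R^d),\qquad\|\bar\LL f\|_\infty\le C\|f\|_{C^2},\qquad
\|\bar\LL\chi_R\|_\infty\le CR^{-\alpha}.
\end{equation}
This is clear for $\alpha=2$. For $\alpha<2$ it follows from \eqref{e:taylor},
\eqref{e:L1sym} and dominated convergence.

Let $\Upsilon$ be the countable set of functions $\psi\chi_R^k$, where $\psi$
is a polynomial with rational coefficients and $k,R\in\N$. It is closed under
squaring. It is also dense in $C_c^2(\R^d)$ for the $C^2$ norm: if $f$ is
supported in $\{|x|\le R\}$, approximate it by polynomials in
$C^2(\{|x|\le2R\})$ and multiply by $\chi_R$.

\medskip
\noindent{\bf Assumption (B)} {\it
$\lim_{n\to\infty}\|\LL_nf-\bar\LL f\|_{(n)}=0$ for every $f\in\Upsilon$.}
\medskip

Aldous' criterion (\cite{Ald}, \cite[Theorem VI.4.5]{JS}) states that
c\`adl\`ag processes $X^n$ are tight in $\D([0,\infty);\R^d)$ if, for every
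$T>0$,
\begin{itemize}
\item[(a)] $\lim_{R\to\infty}\limsup_{n\to\infty}
\bP(\sup_{t\le T}|X^n_t|>R)=0$;
\item[(b)] $X^n_{\sigma_n+h_n}-X^n_{\sigma_n}\to0$ in probability, for all
stopping times $\sigma_n\le T$ of $X^n$ and all positive numbers $h_n\to0$.
\end{itemize}

\begin{lemma}\label{l:tight}
Under Assumption {\bf(B)}, $X$ does not explode and $(X^n)_{n\ge1}$ is tight
in $\D([0,\infty);\R^d)$.
\end{lemma}

\begin{proof}
For $R\in\N$ let $\tau^n_R:=\inf\{t:|X^n_t|\ge2R\}$. Until this time $X^n$
stays in a finite set, where the rates are bounded. So it cannot explode
earlier, and Dynkin's formula gives
\[
\bP(\tau^n_R\le T)\le\bE\big[1-\chi_R(X^n_{T\wedge\tau^n_R})\big]
\le T\|\LL_n\chi_R\|_{(n)} .
\]
By {\bf(B)} and \eqref{e:Lbar},
\begin{equation}\label{e:cc}
\limsup_{n\to\infty}\bP(\tau^n_R\le T)\le CTR^{-\alpha}.
\end{equation}
Since $\bP(\zeta\le\phi(n)T)\le\bP(\tau^n_R\le T)$, letting $n\to\infty$ and
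then $R\to\infty$ shows that $\zeta=\infty$ a.s. Condition (a) also follows
from \eqref{e:cc}.

Let $f\in\Upsilon$. For all large $n$, the functions $\LL_nf$ and $\LL_n(f^2)$
are bounded uniformly in $n$. Letting $R\to\infty$ in Dynkin's formula, we see
that for these $n$
\begin{equation}\label{e:mart}
f(X^n_t)-\int_0^t\LL_nf(X^n_s)\,ds\quad\text{is a martingale,}
\end{equation}
and likewise for $f^2$. Optional stopping and the identity
$(b-a)^2=b^2-a^2-2a(b-a)$ now give, for any bounded stopping time $\sigma$ and
$h>0$,
\begin{equation}\label{e:sq}
\bE\big[(f(X^n_{\sigma+h})-f(X^n_\sigma))^2\big]
=\bE\int_\sigma^{\sigma+h}
\big(\LL_n(f^2)(X^n_s)-2f(X^n_\sigma)\LL_nf(X^n_s)\big)\,ds\le C_fh .
\end{equation}
Apply this to the functions $x_j\chi_{2R}(x)$, $1\le j\le d$, which equal
$x_j$ for $|x|\le2R$. For $\e>0$ and large $n$ we obtain
\[
\bP\big(|X^n_{\sigma_n+h_n}-X^n_{\sigma_n}|>\e\big)
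\le\bP(\tau^n_R\le T+1)+C_R\,\e^{-2}h_n .
\]
Letting $n\to\infty$ and then $R\to\infty$ proves (b).
\end{proof}

\begin{theorem}\label{t:det}
If Assumption {\bf(B)} holds and the martingale problem for $\bar\LL$ has at
most one solution, then a solution exists, and the law of $X^n$ converges to
it on $\D([0,T];\R^d)$ for every $T>0$.
\end{theorem}

\begin{proof}
Let $\bQ$ be the limit of the laws of $X^n$ on $\D([0,\infty);\R^d)$ along a
subsequence. The set $I:=\{t>0:\bQ(Y_t=Y_{t-})=1\}$ contains all but countably
many positive times. Take $s_1\le\dots\le s_k\le s<t$ in $I$,
$G\in C_b(\R^{dk})$ and $f\in\Upsilon$. The functional
\[
\Phi(Y):=(M^f_t-M^f_s)\,G(Y_{s_1},\dots,Y_{s_k})
\]
is bounded and $\bQ$-a.s.\ continuous, because $\bar\LL f\in C_b(\R^d)$. By
\eqref{e:mart} and {\bf(B)}, along the subsequence,
\[
|\bE_{\bQ}\Phi(Y)|=\lim_n|\bE\,\Phi(X^n)|
\le\lim_n t\,\|G\|_\infty\|\LL_nf-\bar\LL f\|_{(n)}=0 .
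\]
The identity $\bE_{\bQ}\Phi(Y)=0$ extends to all times by right continuity,
and to all $f\in C_c^2(\R^d)$ by \eqref{e:Lbar} and the density of $\Upsilon$.
So $\bQ$ solves the martingale problem. By uniqueness and Lemma \ref{l:tight},
the whole sequence converges to $\bQ$.

It remains to restrict to $[0,T]$. The derivation of \eqref{e:sq} applies
equally to $Y$ and $\bar\LL$ under $\bQ$. Taking $\sigma=T-h$ and
$h\downarrow0$ gives $f(Y_T)=f(Y_{T-})$ a.s.\ for all $f\in\Upsilon$. Hence
$T\in I$, and restriction to $[0,T]$ is a $\bQ$-a.s.\ continuous map.
\end{proof}

\section{Long range walks in balanced random environments}\label{s:ran}

We now assume the hypotheses of Theorem \ref{t:main} and verify Assumption
{\bf(B)}. Put $\xi(y,z):=\kappa(y,z)-J(y,z)$. The mean $\Ee\LL_nf$ is given by
\eqref{e:Ln} with $J$ in place of $\kappa$. Constants may depend on $f$, and
$N\ge1$ is such that $f$ is supported in $\{|x|\le N\}$.

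The Marcinkiewicz--Zygmund inequality \cite[Section 10.3]{CT} states that
$\|\sum_i\eta_i\|_p^2\le C_p\|\sum_i\eta_i^2\|_{p/2}$ for $p\ge2$ and finitely
many independent centered $\eta_i\in L^p(\Pp)$. With the triangle inequality
in $L^{p/2}$ it gives
\begin{equation}\label{e:MZ}
\Big\|\sum_i\eta_i\Big\|_p^2\le C_p\sum_i\|\eta_i\|_p^2 ,
\end{equation}
and Fatou's lemma extends this to almost surely convergent series.

\begin{lemma}\label{l:fluct}
For every $f\in C_c^2(\R^d)$, almost surely
$\lim_{n\to\infty}\|\LL_nf-\Ee\LL_nf\|_{(n)}=0$.
\end{lemma}

\begin{proof}
For all $x,u\in\R^d$ and $\beta\in(0,2]$,
\begin{equation}\label{e:key}
|\delta f(x,u)|\le C\Big(1\wedge\frac{|u|^2}{(1+|x|)^2}\Big)
\le C\Big(\frac{|u|}{1+|x|}\Big)^\beta .
\end{equation}
Indeed, for $|x|\le2N$ the first inequality follows from \eqref{e:taylor}. For
$|x|>2N$, the bounded function $\delta f(x,u)$ vanishes unless
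$|u|\ge|x|-N\ge(1+|x|)/4$.

If $\alpha=2$, let $\gamma:=0$. If $\alpha<2$, use {\bf(A1)}(i) to choose
$\gamma$ with
\[
\frac{d+1}p<\gamma<\min\Big\{\frac d2,\,2-\alpha\Big\}.
\]
Fix $n\in\N$ and $y\in\Z^d$, and put $r:=n+|y|$. Pairing $z$ with $-z$ in
\eqref{e:Ln}, we can write
\begin{equation}\label{e:rep}
W_f(n,y):=(\LL_nf-\Ee\LL_nf)(y/n)=\frac{\phi(n)}{r^{\alpha+\gamma}}\,S,
\qquad S:=\sum_{z\in\Z^d_{+,*}}c_z\,\xi(y,z),
\end{equation}
where $c_z:=2r^{\alpha+\gamma}\delta f(y/n,z/n)|z|^{-d-\alpha}$. The series
converges absolutely a.s., and its terms are independent and centered. By
\eqref{e:key} with $\beta=\alpha+\gamma$, we have $|c_z|\le C|z|^{\gamma-d}$.
Since $\gamma<d/2$, there is a constant $b$, independent of $n$ and $y$, with
\begin{equation}\label{e:l2}
\sum_zc_z^2\le b^2 .
\end{equation}

Let $\e>0$. If $\alpha<2$, then $|W_f(n,y)|\le r^{-\gamma}|S|$, while
$\|S\|_p\le C$ by \eqref{e:MZ} and \eqref{e:l2}. Therefore
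\[
\Pp\big(|W_f(n,y)|>\e\big)\le C\e^{-p}r^{-\gamma p}.
\]

If $\alpha=2$, then $|W_f(n,y)|\le|S|/\log(1+r)$, because $\phi(n)\le\phi(r)$.
From $e^v\le1+v+v^2e^{|v|}$ and {\bf(A2)}(i) we get, for every $t>0$,
\[
\Ee\,e^{\pm tc_z\xi(y,z)}
\le1+t^2c_z^2\,\Ee\big[\xi(y,z)^2e^{tb|\xi(y,z)|}\big]\le e^{C_tc_z^2}.
\]
So $\Ee\,e^{\pm tS}\le e^{C_tb^2}$, by independence and Fatou's lemma. With
$t=(d+2)/\e$, Markov's inequality yields
\[
\Pp\big(|W_f(n,y)|>\e\big)\le2e^{C_tb^2}(1+r)^{-d-2}.
\]

In both cases $\Pp(|W_f(n,y)|>\e)\le C_\e(n+|y|)^{-q}$ with $q>d+1$, and this
is summable over $(n,y)\in\N\times\Z^d$. By the Borel--Cantelli lemma, almost
surely only finitely many pairs $(n,y)$ satisfy $|W_f(n,y)|>\e$. Taking
$\e=1/k$, $k\in\N$, finishes the proof.
\end{proof}

\begin{lemma}\label{l:mean}
For every $f\in C_c^3(\R^d)$,
$\lim_{n\to\infty}\|\Ee\LL_nf-\bar\LL f\|_{(n)}=0$.
\end{lemma}

\begin{proof}
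Let $\alpha<2$. For $u\in\R^d_0$ let $u_n$ be a point of $n^{-1}\Z^d$ nearest
to $u$; it is unique for a.e.\ $u$. For $x\in n^{-1}\Z^d$ we have
$\bar\LL f(x)=\int F(x,u)\,du$ and $\Ee\LL_nf(x)=\int F_n(x,u)\,du$, where
\[
F(x,u):=\delta f(x,u)\frac{K(x,u)}{|u|^{d+\alpha}},\qquad
F_n(x,u):=\delta f(x,u_n)\frac{J(nx,nu_n)}{|u_n|^{d+\alpha}},
\]
and $F_n(x,u):=0$ if $u_n=0$. Thus
\begin{equation}\label{e:dom}
\|\Ee\LL_nf-\bar\LL f\|_{(n)}
\le\int_{\R^d_0}\|F_n(\cdot,u)-F(\cdot,u)\|_{(n)}\,du .
\end{equation}
If $u_n\ne0$, then $|u|/(1+\sqrt d)\le|u_n|\le2|u|$. So by \eqref{e:taylor}
the integrand is at most $C(1\wedge|u|^2)|u|^{-d-\alpha}$, which is
integrable. For fixed $u$, both $F_n(x,u)$ and $F(x,u)$ vanish when
$|x|>N+2|u|$. Uniformly in the remaining $x$, we have
$F_n(x,u)-F(x,u_n)\to0$ by \eqref{e:K}, and $F(x,u_n)-F(x,u)\to0$ by the
continuity of $F$. Hence the right side of \eqref{e:dom} tends to $0$ by
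dominated convergence.

Let $\alpha=2$. By Taylor's formula,
\[
\big|\delta f(x,u)-\tfrac12\langle u,\nabla^2f(x)u\rangle
\I_{\{|u|\le1\}}\big|\le C(1\wedge|u|^3).
\]
Since $\sum_{z\ne0}(1\wedge|z/n|^3)|z|^{-d-2}\le Cn^{-2}$, it follows that,
uniformly in $x\in n^{-1}\Z^d$,
\[
\Ee\LL_nf(x)=\frac12\sum_{i,j}\frac{\partial_i\partial_jf(x)}{\log(1+n)}
\sum_{0<|z|\le n}\frac{z_iz_jJ(nx,z)}{|z|^{d+2}}
+O\Big(\frac1{\log(1+n)}\Big).
\]
As $\nabla^2f$ has compact support, the claim follows from \eqref{e:A}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{t:main}}]
The set $\Upsilon$ is countable, so Lemmas \ref{l:fluct} and \ref{l:mean} show
that Assumption {\bf(B)} holds for a.e.\ $\w$. Lemma \ref{l:tight} gives
non-explosion, and Theorem \ref{t:det} gives (i).

Theorem \ref{t:det} also gives (ii), once we recall why any solution $\bQ$ of
the martingale problem for $\frac12\sum a_{ij}\partial_i\partial_j$ is the
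stated Brownian law. Let $\theta\in\R^d$ and
$\lambda:=\frac12\langle\theta,A\theta\rangle$. Testing with
$\chi_R(x)e^{i\theta\cdot x}$ and letting $R\to\infty$ shows that
$e^{i\theta\cdot Y_t}+\lambda\int_0^te^{i\theta\cdot Y_v}\,dv$ is a
martingale. So for $\Gamma\in\sigma(Y_v:v\le s)$ and $t\ge s$, the function
$g(t):=\bE_{\bQ}[\I_\Gamma e^{i\theta\cdot(Y_t-Y_s)}]$ satisfies
$g(t)=\bQ(\Gamma)-\lambda\int_s^tg(v)\,dv$. Thus
$g(t)=\bQ(\Gamma)e^{-\lambda(t-s)}$, which says that $Y_t-Y_s$ is independent
of the past and is centered Gaussian with covariance $(t-s)A$.
\end{proof}

\section{Extensions and remarks}\label{s:ext}

\subsection{Extensions}

The number $d+1$ in {\bf(A1)}(i) comes from summing over the scale $n$ as well
as the site $y$. Since $W_f(n,y)$ varies slowly with $n$, it can be replaced
by $d$.

\begin{proposition}\label{p:low}
Theorem {\rm\ref{t:main}(i)} remains true if the moment bound in
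{\bf(A1)}{\rm(i)} is assumed only for some
$p>\max\big\{2,\frac d{2-\alpha}\big\}$.
\end{proposition}

\begin{proof}
It suffices to prove Lemma \ref{l:fluct} for $f\in C_c^\infty(\R^d)$. Choose
$\gamma$ with $d/p<\gamma<\min\{d/2,2-\alpha\}$, and extend $W_f$ to real
scales $s\ge1$ by
\[
W_f(s,y):=s^\alpha\sum_{z\in\Z^d_0}\delta f(y/s,z/s)
\frac{\xi(y,z)}{|z|^{d+\alpha}} .
\]
Both \eqref{e:rep} and \eqref{e:l2} hold with $s$ in place of $n$, so
\eqref{e:MZ} gives $\|W_f(s,y)\|_p\le Cs^\alpha(s+|y|)^{-\alpha-\gamma}$.
Hence
\begin{equation}\label{e:int}
\Ee\int_1^\infty\sum_{y\in\Z^d}|W_f(s,y)|^p\,\frac{ds}s
\le C\int_1^\infty s^{d-\gamma p}\,\frac{ds}s<\infty .
\end{equation}
In particular, almost surely $\liminf_{s\to\infty}|W_f(s,y)|=0$ for all $y$.
Since $\sum_z|\xi(y,z)||z|^{-d-\alpha}<\infty$ a.s., we may differentiate term
by term. This gives $s\,\partial_sW_f=W_g$, where
$g(x):=\alpha f(x)-x\cdot\nabla f(x)$ also belongs to $C_c^\infty(\R^d)$.
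Integrating $\partial_s|W_f|^p$ over $[n,\infty)$, we obtain
\[
\sup_y|W_f(n,y)|^p\le p\int_n^\infty\sum_y
\big(|W_f(s,y)|^p+|W_g(s,y)|^p\big)\,\frac{ds}s .
\]
By \eqref{e:int} for $f$ and for $g$, the right side tends to $0$ almost
surely.
\end{proof}

It was observed in \cite[Section 4.1]{CCKW} that balance is unnecessary for
$\alpha<1$. The result there assumes $d>2-2\alpha$ and
$p>\max\{\frac{2(d+1)}d,\frac{d+1}{1-\alpha}\}$. Our argument gives the
following version.

\begin{proposition}
Let $\alpha\in(0,1)$, and do not require $\kappa(x,z)=\kappa(x,-z)$. Suppose
that for each $x$ the non-negative variables $\kappa(x,z)$, $z\in\Z^d_0$, are
independent, that $\sup_{x,z}\Ee[\kappa(x,z)^p]<\infty$ for some
$p>\max\big\{2,\frac d{1-\alpha}\big\}$, and that {\bf(A1)}{\rm(ii)} holds.
Then the convergence in Theorem {\rm\ref{t:main}(i)} still takes place.
\end{proposition}

\begin{proof}
Redefine $\delta f(x,u):=f(x+u)-f(x)$. Then \eqref{e:L1sym} and \eqref{e:Ln}
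hold without any symmetry. In place of \eqref{e:taylor} we have
$|\delta f(x,u)|\le(2\|f\|_\infty)\wedge(\|\nabla f\|_\infty|u|)$, which is
integrable against $|u|^{-d-\alpha}\,du$. So Section \ref{s:det} and Lemma
\ref{l:mean} go through, and the outer inequality in \eqref{e:key} holds for
$\beta\in(0,1]$ by the same proof. In \eqref{e:rep}, sum over all of $\Z^d_0$
and omit the factor $2$ from $c_z$. The proof of Proposition \ref{p:low} now
applies with $d/p<\gamma<\min\{d/2,1-\alpha\}$.
\end{proof}

\subsection{Remarks}

The method stops at $\alpha=2$, as does that of \cite{CCKW}. For $\alpha>2$
the time scale is $\phi(n)=n^2$. The coefficient of a nearest neighbor rate in
\eqref{e:Ln} is then of order one, so the fluctuation $\LL_nf-\Ee\LL_nf$ need
not tend to zero. We make no claim about that case.

\end{document}
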